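\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\M}{\overline{M}_{0,n}(\proj^r,d)}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{The Canonical Class of $\M$ from an Invariant Volume Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}
\setcounter{section}{-1}

\section{Summary}

The ground field is $\com$. Fix $3d-2$ general points of $\proj^2$. In the
closure of the Severi variety of irreducible nodal rational curves of degree
$d$, the members through these points form a projective curve $C_d$, taken
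with its reduced structure. Its degree is the number $N_d$ of rational curves
of degree $d$ through $3d-1$ general points. Kontsevich's recursion [K-M]
states that $N_1=1$ and, for $d>1$,
\begin{equation}\label{kont}
N_d=\sum_{i+k=d,\ i,k>0}N_iN_k
\left(i^2k^2\binom{3d-4}{3i-2}-i^3k\binom{3d-4}{3i-1}\right).
\end{equation}
Write $g_d$ and $\tilde g_d$ for the genus $1-\chi(\oh)$ of $C_d$ and of its
normalization $\tilde C_d$. For a polynomial $h(m)$, put
$$\langle h(m)\rangle=\frac12\sum_{i=1}^{d-1}
N_iN_{d-i}\binom{3d-2}{3i-1}\,h\big(i(d-i)\big).$$
Pandharipande [P1] found the canonical class of the space of stable maps $\M$
(Propositions \ref{p0} and \ref{pd} below). From it he obtained
\begin{align}
2\tilde g_d-2&=-\frac{3d^2-3d+4}{2d^2}N_d
+\frac1{2d^2}\big\langle(9d+4)m^2-6d^2m\big\rangle &&(d\geq1),\label{geom}\\
2g_d-2&=\frac{6d^2+5d-15}{2d}N_d
+\frac1{2d}\big\langle15m^2-8dm-4d\big\rangle &&(d\geq3),\label{arith}
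\end{align}
while $g_1=g_2=0$. All of these results are proved again here.

The formula for the canonical class turns out to be the divisor of one explicit
form: the coordinate volume form on polynomial maps, made invariant by means of
a resultant. Its order along each boundary divisor is read off from a monomial
substitution. The proof in [P1] instead applies Grothendieck--Riemann--Roch to
test curves, and needs the theorem of [P2] that numerical and linear equivalence
of $\mathbb Q$-divisors on $\M$ agree. De Jong and Starr [dJ-S], who treat
arbitrary smooth targets, use determinants of perfect complexes and divisor
relations on the Artin stack of prestable curves. None of these tools is needed
below. The volume form modulo $GL_2$ is familiar in twistor string theory [W],
where the boundary poles of its supersymmetric version have been studied by
rescaling coordinates ([G-M-N], see also [S]). The step added here is the
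normalization by the resultant, which turns such a rescaling into a proof of
the canonical class formula.

For the genus formulas, [P1] uses adjunction on two moduli spaces, adjoint
linear systems, the versal deformation of a cusp, and the count of cuspidal
curves in [P2]. Related derivations by Ran [R] and Vakil [V] start from the
theory of Severi varieties of Diaz and Harris [D-H]. Here both the types and
the numbers of the singular points of $C_d$ are deduced from the Jacobian of
the map from the universal curve to $\proj^2$. The divisor of this Jacobian,
and the resulting relation between $\tilde g_d$ and the number of cusps, are
due to Ran [R, \S2]. The list of singularities is that of [P1] and [D-H].
Proofs of these facts are included.

\section{The Canonical Class}

Only the following foundational facts are assumed ([K], [F-P]). The stable maps
form a smooth, proper, irreducible Deligne--Mumford stack $\Mb=\M$ of dimension
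$(r+1)(d+1)+n-4$. The maps with singular domain form a normal crossings divisor,
with irreducible components $D(A,i)=D(A^c,d-i)$. The domain of a general member
of $D(A,i)$ has two components, one of which has degree $i$ and carries the
markings in $A\subset\{1,\dots,n\}$. In a family of stable maps, near a member
with a single node of local equation $xy=t$, the boundary is cut out by $t$.

Let $\KK$ be the canonical class of the stack. Let $\LL_l$ be the pull-back of
a hyperplane by the $l$-th evaluation map, and let $\HH$ be the divisor of maps
whose image meets a given linear space of codimension $2$. Classes are taken in
$\operatorname{Pic}\otimes\,\mathbb Q$, which is the same for the stack and the
coarse space. In the sums below $j=|A|$, and each boundary component occurs
once.

Since $\Mb_{0,n}(\proj^r,0)=\Mb_{0,n}\times\proj^r$, the case $d=0$ reduces to
the following.

\begin{pr}\label{p0}
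On $\Mb_{0,n}$,
$$\KK=\sum\Big(\frac{j(n-j)}{n-1}-2\Big)D(A,0).$$
\end{pr}

\begin{pr}\label{pd}
On $\M$ with $d>0$, $n\geq0$, $r\geq2$,
\begin{multline*}
\KK=-\frac{(r+1)(d+1)d-2n}{2d^2}\,\HH-\frac2d\sum_{l=1}^n\LL_l\\
+\sum\Big(\frac{(r+1)i(d-i)}{2d}+\frac{j(d-i)^2+(n-j)i^2}{d^2}-2\Big)D(A,i).
\end{multline*}
\end{pr}

\noindent
As $j(d-i)^2+(n-j)i^2=d^2j-2dij+ni^2$, this statement comprises Propositions 2
and 3 of [P1].

\section{Computing With A Volume Form}

\subsection{The form}
When $d=0$, take $r=0$. Consider the vector space of data
$$f=(f_0,\dots,f_r)=\sum_{k=0}^da_kx^k\quad(a_k\in\com^{r+1}),
\qquad x_1,\dots,x_n\in\com.$$
Let $U$ be the open set where $a_d\neq0$, the vector $f$ never vanishes, and the
$x_l$ are distinct. It maps smoothly onto the interior of $\Mb$. The fibers are
the intersections of $U$ with the orbits of $\com^*\times SL_2$, which acts by
scaling $f$ and by reparametrizing $\proj^1$. A basis of the Lie algebra acts by
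the vector fields
$$\begin{array}{c|cccc}
 &E&V_-&V_0&V_+\\ \hline
\dot f&f&f'&xf'&x(xf'-d\cdot f)\\
\dot x_l&0&-1&-x_l&-x_l^2
\end{array}$$
Contract the coordinate volume form
$\mathrm{vol}=\dd a\wedge\dd x_1\wedge\dots\wedge\dd x_n$ with these four
fields. The result $\Omega$ is a nowhere vanishing section of the pull-back to
$U$ of the canonical bundle of $\Mb$.

Let $R$ be the resultant of $f_0$ and $f_1$ as forms of degree $d$ (for $d>0$),
and let $\Delta=\prod_{k<l}(x_k-x_l)$. The group $SL_2$ has no nontrivial
characters, so it preserves $\dd a$ and the wedge product of the four fields.
Hence the group multiplies these objects by the following factors, where
$J_l=\gamma x_l+\delta$:
$$\begin{array}{c|cccc}
 &\Omega&R&f_0(x_l)&\Delta\\ \hline
\lambda\in\com^*&\lambda^{(r+1)(d+1)}&\lambda^{2d}&\lambda&1\\[2pt]
\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)
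\in SL_2&\prod J_l^{-2}&1&J_l^{-d}&\prod J_l^{1-n}
\end{array}$$
Put $c=\frac{(r+1)(d+1)}{2d}-\frac n{d^2}$. By the table, the expression
$$\omega=\frac{\Omega}{R^{\,c}\,\prod_lf_0(x_l)^{2/d}}\quad(d>0),
\qquad\qquad
\omega=\frac{\Omega}{a_0\,\Delta^{2/(n-1)}}\quad(d=0)$$
is invariant. More precisely, a tensor power which clears the denominators in
the exponents is invariant, and descends to a rational pluricanonical form on
$\Mb$. So $\omega$ has a $\mathbb Q$-divisor, and this divisor represents $\KK$.

For $d=0$ there are no zeros or poles in the interior. For $d>0$, the
irreducible polynomial $R$ cuts out $\HH$ in the interior, and $f_0(x_l)$ cuts
out $\LL_l$. Neither divisor contains a boundary component, since the boundary
components are invariant under $PGL_{r+1}$. Thus the divisor of $\omega$ is
$-c\HH-\frac2d\sum\LL_l$ plus boundary terms. Only these terms remain to be
found.

\subsection{The boundary}
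Fix $D=D(A,i)$ and let $w_k=\max(i-k,0)$. Introduce variables $(t,b,u)$ by
\begin{equation}\label{sub}
a_k=t^{w_k}b_k,\qquad x_l=tu_l\ \ (l\in A),\qquad x_l=u_l\ \ (l\notin A).
\end{equation}
On the curve $xy=t$ in $\proj^1\times\proj^1$,
\begin{equation}\label{fam}
x^{-i}f=\sum_{k<i}b_ky^{i-k}+b_i+\sum_{k>i}b_kx^{k-i},
\end{equation}
and the markings are $y=1/u_l$ for $l\in A$ and $x=u_l$ for $l\notin A$. For
$t=0$ and general $(b,u)$, the right side of (\ref{fam}) is a general member of
$D$. So we have a morphism from an open set of $(t,b,u)$-space to $\Mb$, under
which $D$ pulls back to the reduced divisor $t=0$, and this divisor dominates
$D$. By generic smoothness, the morphism is a submersion at a general point of
$t=0$. Therefore the order of $\omega$ along $D$ is its order in $t$ after the
substitution (\ref{sub}).

\begin{lm}\label{orders}
After the substitution (\ref{sub}), the orders in $t$ are
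$$\ord\Omega=(r+1)\binom{i+1}2+j-2,\qquad \ord R=i^2,\qquad
\ord\Delta=\binom j2,$$
and $\ord f_0(x_l)$ is $i$ for $l\in A$ and $0$ for $l\notin A$.
\end{lm}

\begin{proof}
The orders of $\Delta$ and $f_0(x_l)$ are visible in (\ref{sub}) and
(\ref{fam}). By (\ref{fam}), each of $f_0,f_1$ has $i$ roots $x=t/y$ for which
$y$ has a general nonzero limit as $t\to0$, and $d-i$ roots for which $x$ has a
general nonzero limit. Up to a unit, $R$ is the product of the differences
between a root of $f_0$ and a root of $f_1$. So $\ord R=i^2$.

For $t\neq0$, use $(t,a_k,x_l)$ as coordinates, and let $T=t\partial_t$ in these
coordinates. Up to sign, $\Omega$ is the contraction of
$$t^{-2}\,\dd t\wedge\mathrm{vol}
=t^{(r+1)\binom{i+1}2+j-2}\;\dd t\wedge\dd b\wedge\dd u$$
with the five fields $E,T,V_0,tV_-,V_+$. It suffices to show that these are
regular and independent at a general point of $t=0$. In the coordinates
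$(t,b,u)$, with $b_{-1}=b_{d+1}=0$, they are
$$\begin{array}{c|cccc}
 &\dot t&\dot b_k&\dot u_l\ (l\in A)&\dot u_l\ (l\notin A)\\ \hline
E&0&b_k&0&0\\
T&t&-w_kb_k&-u_l&0\\
V_0&0&kb_k&-u_l&-u_l\\
tV_-&0&(k+1)\,t^{1+w_{k+1}-w_k}\,b_{k+1}&-1&-t\\
V_+&0&(k-1-d)\,t^{w_{k-1}-w_k}\,b_{k-1}&-tu_l^2&-u_l^2
\end{array}$$
Every exponent of $t$ is $0$ or $1$, so the fields are regular. At $t=0$, the
field $E$ scales (\ref{fam}), and
$$-T,\qquad -tV_-,\qquad V_0-T-iE,\qquad V_+$$
reparametrize the two components of the domain by $y\partial_y$,
$y^2\partial_y$, $x\partial_x$, $x^2\partial_x$ respectively. A stable map has no
infinitesimal automorphisms, so the five fields are independent.
\end{proof}

\subsection{Proof of the propositions}
If $d=0$, Lemma \ref{orders} gives
$$\ord_D\omega=j-2-\frac{j(j-1)}{n-1}=\frac{j(n-j)}{n-1}-2.$$
If $d>0$, it gives
\begin{align*}
\ord_D\omega&=(r+1)\binom{i+1}2+j-2-ci^2-\frac{2ij}d\\
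&=\frac{(r+1)i(d-i)}{2d}+\frac{j(d-i)^2+(n-j)i^2}{d^2}-2.
\end{align*}
Propositions \ref{p0} and \ref{pd} are proved. \qed

\medskip
The same lemma gives the formula of [P2] for the class $\psi_l$ of the
cotangent line at the $l$-th marking, when $d>0$. The section
$R^{1/d^2}f_0(x_l)^{-2/d}\,\dd x|_{x_l}$ of this line is invariant. Label each
boundary component so that $l\notin A$. Then $\dd x$ still generates the line at
$t=0$, and so
\begin{equation}\label{psi}
\psi_l=\frac1{d^2}\HH-\frac2d\LL_l+\sum_{l\notin A}\frac{i^2}{d^2}D(A,i).
\end{equation}

\section{The Genera Of $C_d$ And $\tilde C_d$}

The curves $C_1$ and $C_2$ are pencils of lines and of conics. They have genus
$0$, and the right side of (\ref{geom}) is $-2$ in both cases. From now on
$d\geq3$, $r=2$ and $n=3d-2$, so that $\dim\Mb=2n+1$.

\subsection{The family}
Let $B$ be the fiber of the evaluation map $\Mb\to(\proj^2)^n$ over the general
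point $(p_1,\dots,p_n)$. By generic smoothness, $B$ is a smooth curve transverse
to the boundary. By dimension, it meets any given divisor in a finite set and
misses any given locus of codimension $2$.

\begin{lm}\label{types}
Each map $\mu$ in $B$ is birational onto its image $X$, and is of one of the
following types. Except as stated in (b), $X$ is smooth at every $p_l$.
\begin{enumerate}
\item[(a)] $\mu$ is an immersion of $\proj^1$.
\item[(b)] $\mu$ is an immersion of $\proj^1$, and one $p_l$ is an ordinary node
of $X$.
\item[(c)] The domain is $\proj^1$, and $\mu$ has exactly one critical point,
whose image is an ordinary cusp of $X$.
\item[(d)] The domain has two components. They are immersed with degrees $i$ and
$d-i$, and carry $3i-1$ and $3(d-i)-1$ markings. Their images meet transversally
in $m=i(d-i)$ points.
\end{enumerate}
\end{lm}

\begin{proof}
Suppose the domain is $\proj^1$. Call $z$ a \emph{defect} if it is a critical
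point, or if it is unmarked and $\mu(z)=\mu(x_l)$ for some $l$. Each condition
below concerns the restriction of $f$ to a divisor of degree at most $4$. Since
$d\geq3$, this restriction can be prescribed freely, so the equations are
independent.
\begin{center}
\begin{tabular}{l|c|c}
 &equations&moving points\\ \hline
a critical marking&2&0\\
a critical point with $\mu''\wedge\mu'''=0$&3&1\\
a critical point sharing its image&4&$\leq2$\\
$\mu(z)=\mu(x_l)$, $z\neq x_l$, with tangent branches&3&1\\
two unmarked defects&4&2
\end{tabular}
\end{center}
Each locus has codimension at least $2$ and is missed by $B$. A multiple cover
has at least two critical points. This leaves (a), (b) and (c).

A boundary component $D(A,i)$ has dimension $2n$. It meets $B$ only if it
dominates $(\proj^2)^n$, and then only in general points. Dominance requires
$0<i<d$, $|A|\leq3i-1$ and $|A^c|\leq3(d-i)-1$, so both bounds are equalities. A
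general point consists of two general rational curves with general markings,
glued at an intersection point. This is (d).
\end{proof}

Taking images defines a morphism $\nu:B\to C_d$. It is onto, because a limit of
rational curves is the image of a stable map. In the four cases $\nu^{-1}(X)$
has $1$, $2$, $1$, $m$ points, and all but finitely many points of $B$ have type
(a). Hence $B=\tilde C_d$. A reducible $X$ is given by a splitting of the $p_l$
and a rational curve through each part. So $\langle h(m)\rangle$ is the sum of
$h(m)$ over the reducible members of $C_d$.

Let $Y\to B$ be the universal curve, with sections $s_l$ and map
$\mu:Y\to\proj^2$. The surface $Y$ is smooth, since $B$ is transverse to the
boundary. Let $\theta\in H^0(Y,K_Y\otimes\mu^*\oh(3))$ be the Jacobian of $\mu$.
Below, $t$ is a local coordinate on $B$ centered at the point under discussion.

\begin{lm}\label{jac}
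The divisor of $\theta$ is the sum of the $s_l$ and the fibers of type (c), each
with multiplicity one. At the critical point of a fiber of type (c), there are
analytic coordinates $(z,t)$ on $Y$ and $(u,v)$ on $\proj^2$ in which
\begin{equation}\label{cusp}
\mu(z,t)=(z^2+2t,\ z^3+3tz)+O(t^2).
\end{equation}
\end{lm}

\begin{proof}
The $s_l$ are contracted, so $\theta$ vanishes on them. On a component of a
fiber, the degree of $K_Y\otimes\mu^*\oh(3)$ is $3d-2$ or $3i-1$, which is the
number of markings there. So on each component, either $\theta$ vanishes
identically, or it has simple zeros at the markings and no others. In type (d),
$\mu$ is a local isomorphism at the node, so the second alternative holds on
both components. In type (c), the critical point is an extra zero, so the first
holds.

Suppose $\theta$ vanishes on a smooth fiber, and trivialize the family near it.
Along the fiber, $\partial_t\mu=\dd\mu(\xi)$ for a rational vector field $\xi$ on
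$\proj^1$ with poles only at critical points. If $\xi$ were regular, a change of
trivialization would give $\partial_t\mu=0$ there. The markings are not critical
and have fixed images, so they too would be constant to first order. This is
impossible, as $B$ is embedded in $\Mb$. Hence the fiber has type (c), and $\xi$
has a pole at the critical point.

Choose coordinates with $\mu(z,0)=(z^2,z^3)$. The pole of $\xi$ is simple because
$\dd\mu(\xi)$ is regular. After rescaling $t$ and changing $z$ by a multiple of
$t$, we have $\xi=z^{-1}\partial_z$. This is (\ref{cusp}). It gives
$\theta(0,t)=-6t+O(t^2)$, so the fiber has multiplicity one.
\end{proof}

\subsection{Singularities}
Let $F_t=F+t\dot F+\cdots$ be an equation of the plane curve $\nu(t)$, so that
$F_t\circ\mu=0$ on $Y$. At smooth points of the fiber $t=0$, differentiation
gives $\dot F\circ\mu=-\nabla F\cdot\partial_t\mu$. Where the fiber is immersed,
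$\nabla F$ annihilates its tangent line, and $\theta$ is the normal component of
$\partial_t\mu$ up to a unit. At such points the orders of vanishing along the
fiber satisfy
\begin{equation}\label{dot}
\ord(\dot F\circ\mu)=\ord\big((\nabla F)\circ\mu\big)+\ord\theta.
\end{equation}

\begin{lm}\label{sing}
At a point of type (a), (b), (c), (d), the length of $\nu_*\oh_B/\oh_{C_d}$ is
$0$, $1$, $1$, $m-1$ respectively.
\end{lm}

\begin{proof}
(a) By (\ref{dot}) and Lemma \ref{jac}, $\dot F$ does not vanish identically on
$X$. So $\nu$ is an immersion here, and $C_d$ is smooth.

(b) The gradient of $F$ vanishes simply on each branch of the node $p_l$. By
(\ref{dot}), $\dot F$ has order $2$ on the marked branch and order $1$ on the
other. So the curve $\dot F=0$ is smooth at $p_l$ and tangent to the marked
branch. The two choices of marked branch therefore give two smooth branches of
$C_d$ with different tangents.

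(c) Now $\dot F$ vanishes on $X$, so after rescaling
$F_t=F+t^2G_2+t^3G_3+O(t^4)$. Use the coordinates of (\ref{cusp}), and trivialize
$\oh(d)$ so that $F=v^2-u^3$. Give $z$ and $t$ the weights $1$ and $2$. Modulo
terms of weight at least $7$,
$$F\circ\mu\equiv-3t^2z^2-8t^3\equiv-3t^2u-2t^3.$$
The identity $F_t\circ\mu=0$ then forces $G_2(0)=0$, $\partial_uG_2(0)=3$ and
$G_3(0)=2$. Thus $F,G_2,G_3$ have multiplicities $2,1,0$ at the cusp, and are
linearly independent. So $C_d$ has an ordinary cusp.

(d) The branches of $C_d$ correspond to the $m$ intersection points of the
components of $X$. Take the branch for which the node of the domain maps to $q$.
By (\ref{dot}), $\dot F$ vanishes at the other $m-1$ points. At the node, $\mu$ is
a local isomorphism, so $F\circ\mu$ is $t$ times a unit. Then
$F\circ\mu+t\dot F\circ\mu=O(t^2)$ gives $\dot F(q)\neq0$. Hence the $m$ branches
are smooth with linearly independent tangents, and $C_d$ is locally the union of
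the coordinate axes of $\com^m$.
\end{proof}

\subsection{The geometric genus}
The normal bundle of $B$ in $\Mb$ is trivial, so $2\tilde g_d-2=\KK\cdot B$.
Clearly $\LL_l\cdot B=0$. Both $\HH\cdot B$ and $\deg\nu^*\oh(1)$ count the curves
through one more general point $p$. The multiplicities are one, since $\mu$ is
\'etale over $p$, and hence $\dot F(p)\neq0$ by (\ref{dot}). So both numbers
equal $N_d$.

Each reducible $X$ accounts for $m$ boundary points of $B$. At these $j=3i-1$,
and
\begin{equation}\label{coef}
j(d-i)^2+(n-j)i^2=(3d+2)m-d^2.
\end{equation}
Proposition \ref{pd} now gives
$$2\tilde g_d-2=-\frac{3d^2-3d+4}{2d^2}N_d+
\Big\langle m\Big(\frac{3m}{2d}+\frac{(3d+2)m}{d^2}-3\Big)\Big\rangle,$$
which is (\ref{geom}).

\subsection{The arithmetic genus}
By symmetry, the degree $\psi=\psi_l\cdot B$ does not depend on $l$.

\begin{lm}\label{count}
Let $\kappa$ be the number of curves of type (c), and $M$ the number of curves
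of type (b) with the node at a given $p_l$. Then
$$\kappa=2\tilde g_d-2+2\psi,\qquad\qquad 2M=N_d-\psi.$$
\end{lm}

\begin{proof}
Let $\sigma:B\to\proj^1$ be the tangent direction of the marked branch at $p_l$.
The marking is never critical, so $\sigma^*\oh(-1)$ is the tangent line of the
domain at the marking, and $\deg\sigma=\psi$. Let $z$ be a local equation of
$s_l$. In affine coordinates centered at $p_l$,
$$\mu=z\,\tau(t)+O(z^2),\qquad \theta=z\,\tau\wedge\tau'+O(z^2),\qquad
\sigma=[\tau].$$
By Lemma \ref{jac}, $\sigma$ is simply ramified at the points of type (c) and
unramified elsewhere. The first formula is the Riemann--Hurwitz formula for
$\sigma$.

The covector $\nabla F_t(p_l)$ annihilates $\tau(t)$, so it defines a section of
$\nu^*\oh(1)\otimes\sigma^*\oh(-1)$. This section vanishes exactly at the $2M$
points of $B$ where $X$ is singular at $p_l$. The zeros are simple, because
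$\nabla\dot F(p_l)\neq0$ by case (b) of the proof of Lemma \ref{sing}. The second
formula follows.
\end{proof}

By Lemma \ref{sing}, $g_d=\tilde g_d+\kappa+nM+\langle m-1\rangle$. Lemma
\ref{count} turns this into
\begin{equation}\label{total}
2g_d-2=3(2\tilde g_d-2)+4\psi-n\psi+nN_d+2\langle m-1\rangle.
\end{equation}
Summing (\ref{psi}) over $l$ and using (\ref{coef}) gives
\begin{equation}\label{npsi}
nd^2\psi=nN_d+\big\langle(3d+2)m^2-d^2m\big\rangle.
\end{equation}
This determines $g_d$. The recursion (\ref{kont}) is needed only to bring the
answer to the shape (\ref{arith}). Its two binomial coefficients equal
$\binom n{3i-1}/n(n-1)$ times $(3i-1)(3k-1)$ and $(3k-1)(3k-2)$ respectively.
Symmetrized in $i$ and $k$, it reads
$$0=3(d-1)nN_d-\big\langle3(d+2)m^2-2d^2m\big\rangle.$$
Add $3d$ times this equation to $4$ times (\ref{npsi}), and divide by $n$:
\begin{equation}\label{fourpsi}
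4d^2\psi=(9d^2-9d+4)N_d-\big\langle(3d+4)m^2-2d^2m\big\rangle.
\end{equation}
In (\ref{total}), use (\ref{geom}) for the first term, (\ref{fourpsi}) for
$4\psi$, and (\ref{npsi}) for $n\psi$. The result is
$$2g_d-2=\frac{6d^2+5d-15}{2d}N_d+\Big\langle\frac{15}{2d}m^2-4m-2\Big\rangle,$$
which is (\ref{arith}). \qed

\medskip
In degrees $3$ and $4$ the quantities above are as follows. The values of
$\tilde g_d$, $M$ and $g_d$ agree with the table in [P1].
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$d$&$N_d$&$\psi$&$\tilde g_d$&$\kappa$&$M$&$\langle m-1\rangle$&$g_d$\\ \hline
3&12&10&3&24&1&21&55\\
4&620&428&725&2304&96&1458&5447\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{G-M-N}

\bibitem[dJ-S]{dJS} A. J. de Jong and J. Starr, \emph{Divisor classes and the
virtual canonical bundle for genus 0 maps}, arXiv:math/0602642.

\bibitem[D-H]{DH} S. Diaz and J. Harris, \emph{Geometry of the Severi variety},
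Trans. Amer. Math. Soc. 309 (1988), 1--34.

\bibitem[F-P]{FP} W. Fulton and R. Pandharipande, \emph{Notes on stable maps and
quantum cohomology}, Proc. Sympos. Pure Math. 62, Part 2 (1997), 45--96.

\bibitem[G-M-N]{GMN} S. Gukov, L. Motl and A. Neitzke, \emph{Equivalence of
twistor prescriptions for super Yang--Mills}, arXiv:hep-th/0404085.

\bibitem[K]{K} M. Kontsevich, \emph{Enumeration of rational curves via torus
actions}, in The Moduli Space of Curves, Progr. Math. 129 (1995), 335--368.

\bibitem[K-M]{KM} M. Kontsevich and Yu. Manin, \emph{Gromov--Witten classes,
quantum cohomology, and enumerative geometry}, Comm. Math. Phys. 164 (1994),
525--562.

\bibitem[P1]{P1} R. Pandharipande, \emph{The canonical class of $\M$ and
enumerative geometry}, arXiv:alg-geom/9509004.

\bibitem[P2]{P2} R. Pandharipande, \emph{Intersections of $\mathbb Q$-divisors on
Kontsevich's moduli space $\M$ and enumerative geometry},
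arXiv:alg-geom/9504004.

\bibitem[R]{R} Z. Ran, \emph{Bend, break and count II: elliptics, cuspidals,
linear genera}, arXiv:alg-geom/9708013.

\bibitem[S]{S} D. Skinner, \emph{A direct proof of BCFW recursion for
twistor-strings}, arXiv:1007.0195.

\bibitem[V]{V} R. Vakil, \emph{Enumerative geometry of plane curves of low
genus}, arXiv:math/9803007.

\bibitem[W]{W} E. Witten, \emph{Perturbative gauge theory as a string theory in
twistor space}, arXiv:hep-th/0312171.

\end{thebibliography}
\end{document}
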